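\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{defin}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\caA}{\mathcal A}
\newcommand{\caH}{\mathcal H}
\newcommand{\caP}{\mathcal P}
\newcommand{\caR}{\mathcal R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\on}[1]{\lVert #1\rVert_{\to}}

\begin{document}
\title{The approximate split property in any dimension:\\ a thermodynamic criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The approximate split property says that well separated cones in a quantum spin system are independent subsystems. We derive it for convex cones from low temperature thermodynamics, in every dimension.

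Let $\omega$ be a pure translation invariant ground state of a finite range interaction on $\bbZ^\nu$. Suppose that the thermal entropy density is $O(T^{\kappa})$ for some $\kappa>\nu$, so that it vanishes slightly faster than for black body radiation. If $\omega$ is the only translation invariant ground state, the corresponding bound on the thermal energy is enough. We show that two pointed convex cones without a common direction then have finite mutual information, and that their algebras are separated by a Type~I factor. The mutual information across the collar of a bounded region decays, and cubes obey a strict area law. We assume neither a spectral gap nor frustration freeness. The result is a lattice counterpart of the theorem of Buchholz and Wichmann.

We also confirm an expectation of Naaijkens and Ogata: a pure state in 2D that is strictly split for every cone is mapped to a product of single site states by a quasi-factorizable automorphism.
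\end{abstract}

\section{Introduction}
Observables in disjoint regions of an infinite spin system commute, but this does not make the regions independent subsystems. For that one needs a Type~I factor between the von Neumann algebra of one region and the commutant of the other. This is the \emph{split property}~\cite{DL}. It provides a tensor decomposition of the Hilbert space that separates the two regions, so that states on them can be prescribed independently.

For spin chains, Matsui~\cite{Matsui} derived the split property of gapped ground states from Hastings' area law~\cite{Hastings1}. In two dimensions the half-chains are replaced by cones. Naaijkens and Ogata~\cite{NO} showed that a state which is split between a cone and its complement has no anyons. In a topologically ordered phase one can therefore only hope for the \emph{approximate} split property, in which a widening buffer separates the two regions. They proved that this weaker property is stable under quasi-local dynamics. Their theorem needs one state in the phase for which the property is already known, such as an abelian quantum double ground state~\cite{FN}. It leaves open why the property should hold in the first place.

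Exponential clustering~\cite{HK,NS} does not answer this question. It controls products of two observables, whereas the split property concerns all joint observables of two regions, and the passage from one to the other costs a factor exponential in the volume. In two dimensions, an area law and bounds on the mutual information across collars were recently obtained from the spectral gap~\cite{OAI}. That proof uses the planar geometry, and we do not know of an extension to three or more dimensions.

In quantum field theory the split property is derived from thermodynamics. Buchholz and Wichmann~\cite{BW} obtained it from a bound on the local density of states. On the lattice, assumptions on the density of states or the specific heat have been used to bound entanglement~\cite{Hastings2}, and in particular to prove area laws with logarithmic corrections~\cite{Masanes,BC,GA}. Such bounds grow with the boundary, so they do not show that two infinite regions are independent. Here we prove independence from the following condition. We write $e(\omega)$ and $s(\omega)$ for the energy and entropy per site, and $P(\beta)$ for the logarithm of the partition function per site.

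\begin{defin}\label{def:freeze}
Let $\Phi$ be a translation invariant finite range interaction on $\bbZ^\nu$ and $\omega$ a translation invariant state. We say that $\Phi$ \emph{freezes into $\omega$ at rate $\kappa_0$} if
\[
 p(\beta):=P(\beta)+\beta e(\omega)-s(\omega)=O(\beta^{-\kappa_0}),\qquad \beta\to\infty .
\]
\end{defin}

For a ground state this holds if the thermal entropy density is $O(T^{\kappa_0})$. For a unique ground state it holds if the thermal energy density above the ground state is $O(T^{\kappa_0+1})$, which is the integrated form of a specific heat $O(T^{\kappa_0})$. See Proposition~\ref{prop:thermo}. We need $\kappa_0>\nu$, and $\nu$ is the exponent of a massless relativistic field. The activated behaviour $e^{-\gamma/T}$ of a system with only massive excitations gives every rate.

\begin{theorem}\label{thm:main}
Let $\nu\ge2$ and let $\omega$ be a pure translation invariant state on $\bbZ^\nu$. Suppose that $\Phi$ freezes into $\omega$ at a rate $\kappa_0>\nu$, and let $\nu<\kappa<\kappa_0$. There is a constant $K$ such that the following holds.
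\begin{enumerate}
\item[(i)] If $X$ lies in a cube of side $L$ and $Z$ is any set at distance at least $w\ge1$ from $X$, then $I(X:Z)\le K(L+w)^\nu w^{-\kappa}$.
\item[(ii)] The entropy of a cube of side $L$ is at most $KL^{\nu-1}$.
\item[(iii)] Let $\Lambda_1,\Lambda_2$ be disjoint, closed, pointed convex cones without a common direction. Then $I(\Lambda_1:\Lambda_2)<\infty$, and there is a Type~I factor $F$ with
\[
 \pi_\omega(\caA_{\Lambda_1})''\subset F\subset \pi_\omega(\caA_{\Lambda_2})' .
\]
\end{enumerate}
\end{theorem}

Both cones in (iii) may be arbitrarily close to half-spaces. The theorem has two limitations. We do not derive the thermodynamic condition from a spectral gap, so the split property for all gapped ground states with $\nu\ge3$ is not settled here. We also do not treat the case where one of the regions is wider than a half-space.

The proof starts from the global Markov property of Gibbs states, proved by Nishikawa and Kuwahara~\cite{NK} and, as they report, independently by I.~H.~Kim and T.~H.~Yang. We observe that the argument of~\cite{NK} bounds the conditional mutual information of \emph{any} state by its relative entropy to a Gibbs state. For a ground state in infinite volume this gives only an estimate per unit volume, with a buffer of constant width. The main work is to turn it into a finite bound for a single pair of infinite cones. We do this in three stages: for bounded regions, per unit area of a hyperplane, and finally for cones. In the last stage we make random dents of all sizes in a half-space, so that the apex of the cone becomes a typical point of a stationary interface.

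Our second result concerns the strict split property. In~\cite[Section~4]{NO} it is suggested that a state which is split for every cone should be in the phase of a product of single site states. We prove this for the quasi-factorizable automorphisms of that paper, and for all pure states.

Section~\ref{sec:prelim} contains notation and background. In Section~\ref{sec:markov} we prove the Markov inequality. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:area}, and part (iii) in Section~\ref{sec:cones}. Section~\ref{sec:strict}, on strictly split states, is independent of Sections~\ref{sec:markov}--\ref{sec:cones}.

\section{Preliminaries}\label{sec:prelim}
We use the operator algebraic description of spin systems~\cite{BR}. The lattice is $\bbZ^\nu$ with the norm $|x|=\max_i|x_i|$ and the associated distance $d$. Intervals are intervals of integers, and $Q_L:=[0,L)^\nu$. Each site carries $\mathbb C^q$ with $q\ge2$. The algebra of a set $\Lambda$ is $\caA_\Lambda$, and $\caA:=\caA_{\bbZ^\nu}$. The interaction $\Phi$ is translation invariant and vanishes on sets of diameter greater than $r_0\ge1$. We put
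\[
 H_\Lambda:=\sum_{Z\subset\Lambda}\Phi(Z),\qquad J:=1+2\sum_{Z\ni0}|Z|\,q^{2|Z|}\|\Phi(Z)\| .
\]
The letter $K$ denotes constants that may change from line to line.

\subsection{Entropy}
Fix a state $\omega$. For finite $A$ let $S(A)$ be the entropy of its restriction to $\caA_A$. For disjoint finite sets we write unions by juxtaposition and set
\begin{gather*}
 S(A|B):=S(AB)-S(B),\qquad I(A:C):=S(A)-S(A|C),\\
 I(A:C|B):=S(A|B)-S(A|BC).
\end{gather*}
For infinite sets, $I(A:C)$ is the supremum over finite subsets.

We recall some standard facts~\cite{OP}. Strong subadditivity says that $I(A:C|B)\ge0$. Hence $S(A|B)$ decreases with $B$ and is subadditive in $A$, and $I(A:C|B)$ increases with $A$ and with $C$. We also have
\begin{equation}\label{eq:weak}
 S(A|B)+S(A|C)\ge0,\qquad |S(A|B)|\le S(A)\le|A|\log q .
\end{equation}
In particular, adding one site to $A$ or $C$ raises $I(A:C)$ by at most $2\log q$.

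If $\omega$ is pure and $X$ is finite, then
\begin{equation}\label{eq:pure}
 \lim_{\Lambda\nearrow\bbZ^\nu}S(X|\Lambda\setminus X)=-S(X).
\end{equation}
Indeed, the GNS space is $\caH_X\otimes\mathcal K$, with $\caA_{X^c}$ acting irreducibly on $\mathcal K$. By martingale convergence of the relative entropy~\cite[Ch.~5]{OP}, $I(X:\Lambda\setminus X)$ tends to the mutual information of the GNS vector across this tensor product, which is $2S(X)$.

If $\omega$ is translation invariant and $E$ is a periodic set, the density $s(E):=\lim_N N^{-\nu}S(E\cap Q_N)$ exists by subadditivity. We write $s(E|E'):=s(EE')-s(E')$. Densities inherit the inequalities above, and $s(\bbZ^\nu)=s(\omega)$.

\subsection{Split property}
Let $\omega$ be pure, with GNS representation $\pi$ on $\caH$, and put $\caR_\Lambda:=\pi(\caA_\Lambda)''$. This is a factor, because it commutes with $\caR_{\Lambda^c}$ and together they generate $\mathcal B(\caH)$. The following criterion is well known.

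\begin{prop}\label{prop:split}
Let $\Lambda_1,\Lambda_2$ be disjoint. Suppose that for each $\epsilon>0$ there is a finite set $D$ with $I(\Lambda_1\setminus D:\Lambda_2\setminus D)<\epsilon$. Then $I(\Lambda_1:\Lambda_2)<\infty$, and there is a Type~I factor $F$ with $\caR_{\Lambda_1}\subset F\subset\caR_{\Lambda_2}'$.
\end{prop}
\begin{proof}
Restoring the sites of $D$ costs at most $2|D|\log q$, which gives the first claim. The states $\omega_{\Lambda_1\cup\Lambda_2}$ and $\omega_{\Lambda_1}\otimes\omega_{\Lambda_2}$ are factor states. By Pinsker's inequality their restrictions to the complement of $D$ differ in norm by at most $\sqrt{2\epsilon}$. They are therefore quasi-equivalent~\cite[Cor.~2.6.11]{BR}, so $ab\mapsto a\otimes b$ extends to an isomorphism of $\caR_{\Lambda_1}\vee\caR_{\Lambda_2}$ onto $\caR_{\Lambda_1}\overline\otimes\,\caR_{\Lambda_2}$. For a commuting pair of factors this is equivalent to the existence of $F$~\cite{DAL}.
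\end{proof}

\subsection{Thermodynamics}
The pressure is $P(\beta):=\lim_N N^{-\nu}\log\Tr e^{-\beta H_{Q_N}}$. By the variational principle it is the maximum of $s(\varphi)-\beta e(\varphi)$ over translation invariant states $\varphi$. Let $\varphi_\beta$ be a maximizer. The translation invariant ground states are the minimizers of $e$, and $s$ is weak$^*$ upper semicontinuous. See~\cite[Sect.~6.2]{BR} for these facts. The quantity $p(\beta)\ge0$ of Definition~\ref{def:freeze} is the relative entropy per site of $\omega$ with respect to the local Gibbs states.

\begin{prop}\label{prop:thermo}
Let $\omega$ be a translation invariant ground state and $\kappa_0>0$. Then $\Phi$ freezes into $\omega$ at rate $\kappa_0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $s(\varphi_\beta)=O(\beta^{-\kappa_0})$;
\item[(b)] $\omega$ is the only translation invariant ground state, and $e(\varphi_\beta)-e(\omega)=O(\beta^{-\kappa_0-1})$.
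\end{enumerate}
\end{prop}
\begin{proof}
We have
\[
 0\le p(\beta)=s(\varphi_\beta)-s(\omega)-\beta\bigl(e(\varphi_\beta)-e(\omega)\bigr)\le s(\varphi_\beta)-s(\omega).
\]
This proves (a), and it shows that $e(\varphi_\beta)\to e(\omega)$. In case (b) it follows that $\varphi_\beta\to\omega$, so $p(\beta)\to0$ by upper semicontinuity. The convex function $p$ has derivative $e(\omega)-e(\varphi_\beta)$ almost everywhere. Integrating from $\beta$ to infinity gives the claim.
\end{proof}

Case (b) makes no assumption on the residual entropy at $T=0$. For pure $\omega$ and $\kappa_0>\nu$, its vanishing is part of the conclusion of Theorem~\ref{thm:main}. Note also that a unique ground state is automatically pure and translation invariant.

\begin{remark}
A particle counting bound of the kind assumed in~\cite{Hastings2} is sufficient. Let $E_N$ be the lowest eigenvalue of $H_{Q_N}$. Suppose that for all $m\ge0$ the interval $[E_N+m\gamma,E_N+(m+1)\gamma)$ contains at most $e^{o(N^\nu)}(KN^\nu)^m/m!$ eigenvalues, uniformly in $m$. Summing over $m$ gives $p(\beta)\le Ke^{-\gamma\beta}$ for every translation invariant ground state. The prefactor leaves room for topological degeneracy and gapless boundary modes.
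\end{remark}

\section{A Markov inequality for arbitrary states}\label{sec:markov}
In this section $\Lambda=A\sqcup B\sqcup C$ is finite, $H:=H_\Lambda$, and $d(A,C)\ge w>2r_0$. Following~\cite{NK}, define for $G\in\caA_\Lambda$
\[
 \on{G}:=\inf\Bigl\{\sum_a\|X_a\|\|Y_a\| \;:\; G=\sum_aX_aY_a,\ X_a\in\caA_{AB},\ Y_a\in\caA_{BC}\Bigr\}.
\]
This norm dominates the operator norm. The next lemma is, up to constants, the estimate~\cite[eq.~(14)]{NK}. We include a proof, built on the same kind of transport inequality.

\begin{lemma}\label{lem:order}
For all real $t$,
\[
 0\le\log\on{e^{itH}}\le 2J|A||t|\min\bigl\{1,\ (e^{eJ|t|}-1)\,e^{2-w/r_0}\bigr\}.
\]
\end{lemma}
\begin{proof}
Write $H=H_1+H_0+H_2$, where $H_1$ collects the terms meeting $A$, $H_2$ those meeting $C$, and $H_0$ those inside $B$. Then $H_1\in\caA_{AB}$ and $H':=H_0+H_2\in\caA_{BC}$. Left multiplication by a unitary of $\caA_{AB}$ preserves $\on{\cdot}$. So does left multiplication by a unitary of $\caA_C$, since it commutes with each $X_a$. By a \emph{product unitary} we mean a tensor product of single site unitaries. Expanding in Weyl operators, any $x\in\caA_Z$ is a linear combination of product unitaries on $Z$, with coefficients of total modulus at most $q^{2|Z|}\|x\|$.

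Fix $n$ and put $\epsilon:=t/n$. Constants in $O(\cdot)$ may depend on $\Lambda$, $\Phi$ and $t$, but on nothing else.

\emph{Step 1.} For $0\le m\le n$, a \emph{word of length $m$} is an operator
\[
 V=u_0e^{i\epsilon H'}u_1\cdots e^{i\epsilon H'}u_m
\]
with product unitaries $u_i$. Let $\hat V$ be the same expression with $H_0$ in place of $H'$, and put $U:=\hat V^*V$. Then $\hat V$ is a unitary of $\caA_{AB}$ times one of $\caA_C$, and $V$ is a unitary of $\caA_A$ times one of $\caA_{BC}$. Define the norm
\[
 g_m(G):=\sup\on{VG}=\sup\on{UG},
\]
with the supremum over words of length $m$. Then $g_0=\on{\cdot}$ and $g_m(1)=1$. For a product unitary $u$ we have
\begin{equation}\label{eq:g}
 g_m(uG)=g_m(G),\qquad g_m(e^{i\epsilon H'}G)\le g_{m+1}(G).
\end{equation}
By the Weyl expansion, $\on{UxG}$ and $\on{xUG}$ are at most $q^{2|\Lambda|}\|x\|g_m(G)$ for every $x\in\caA_\Lambda$. This controls all the remainders of order $\epsilon^2$ below.

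For a site $j$, let $c_m(j)$ be the least constant such that
\[
 \on{[U,b]G}\le c_m(j)\,g_m(G)
\]
for all words of length $m$, all unitaries $b$ at $j$, and all $G$. Then $c_0=0$ and $c_m\le2$. The Leibniz rule and~\eqref{eq:g} give, for $x\in\caA_Z$,
\begin{equation}\label{eq:leibniz}
 \on{[U,x]G}\le q^{2|Z|}\|x\|\sum_{j\in Z}c_m(j)\,g_m(G).
\end{equation}

\emph{Step 2.} A word of length $m+1$ has the form $Ve^{i\epsilon H'}u$ with $V$ of length $m$. Its associated operator is $\tilde U=u^*e^{-i\epsilon H_0}Ue^{i\epsilon H'}u$. With $\tilde b:=ubu^*$ and $\tilde G:=e^{i\epsilon H'}uG$,
\[
 [\tilde U,b]G=u^*e^{-i\epsilon H_0}\bigl(Ue^{i\epsilon H'}\tilde be^{-i\epsilon H'}-e^{i\epsilon H_0}\tilde be^{-i\epsilon H_0}U\bigr)\tilde G .
\]
If $d(j,C)>r_0$, both conjugates of $\tilde b$ equal $\tilde b+i\epsilon[H_0,\tilde b]+O(\epsilon^2)$. Since $g_m(\tilde G)\le g_{m+1}(G)$, it follows from~\eqref{eq:leibniz} that
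\[
 c_{m+1}(j)\le c_m(j)+J|\epsilon|\max_{d(i,j)\le r_0}c_m(i)+O(\epsilon^2).
\]
Put $\phi(j):=e^{1-d(j,C)/r_0}$. We have $\phi(i)\le e\phi(j)$ if $d(i,j)\le r_0$, and $c_m(i)\le2\phi(i)$ if $d(i,C)\le r_0$. By induction on $m$,
\[
 c_m(j)\le2\bigl((1+eJ|\epsilon|)^m-1\bigr)\phi(j)+O(\epsilon),\qquad d(j,C)>r_0 .
\]
Let $\mu$ be the minimum in the statement of the lemma. A site $j$ within distance $r_0$ of $A$ has $d(j,C)\ge w-r_0$, so $c_m(j)\le2\mu+O(\epsilon)$.

\emph{Step 3.} Since $e^{i\epsilon H_1}$ is a unitary of $\caA_{AB}$,
\[
 \on{Ue^{i\epsilon H_1}G}\le\on{UG}+|\epsilon|\,\on{[U,H_1]G}+O(\epsilon^2)g_m(G).
\]
Combining this with~\eqref{eq:g}, \eqref{eq:leibniz} and Step~2 gives
\[
 g_m(e^{i\epsilon H_1}e^{i\epsilon H'}G)\le\bigl(1+2J|A||\epsilon|\mu+O(\epsilon^2)\bigr)g_{m+1}(G).
\]
Apply this $n$ times to $g_0\bigl((e^{i\epsilon H_1}e^{i\epsilon H'})^n\bigr)$ and use $g_n(1)=1$. The upper bound follows from Trotter's formula as $n\to\infty$. The lower bound holds because $\|e^{itH}\|=1$.
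\end{proof}

For $\sigma=\rho_\beta$ the next theorem is the global Markov property of~\cite{NK}. We use their interpolating function, with the marginals of $\sigma$ in place of those of the Gibbs state.

\begin{theorem}\label{thm:markov}
There are $K,c>0$, depending only on $J$ and $r_0$, with the following property. Let $\beta\ge1$, let $d(A,C)\ge w\ge K\beta$, and put $\rho_\beta:=e^{-\beta H}/\Tr e^{-\beta H}$. Then every density matrix $\sigma$ on $\Lambda$ satisfies
\[
 I_\sigma(A:C|B)\le D(\sigma\|\rho_\beta)+K|A|\beta^2e^{-cw/\beta},
\]
where $D(\sigma\|\rho):=\Tr\sigma(\log\sigma-\log\rho)$.
\end{theorem}
\begin{proof}
By continuity we may assume that $\sigma$ is invertible. The function
\[
 f(z):=\Tr\bigl(\sigma_{BC}^z\,\sigma_B^{-z}\,\sigma_{AB}^z\,\rho_\beta^{1-z}\bigr)
\]
is entire and bounded on the strip $0\le\operatorname{Re}z\le1$. The partial traces of $\sigma_{BC}\sigma_B^{-1}\sigma_{AB}$ over $A$ and over $C$ are $\sigma_{BC}$ and $\sigma_{AB}$. Since $\log\rho_\beta\in\caA_{AB}+\caA_{BC}$, we get $f(1)=1$ and
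\begin{align*}
 f'(1)&=-S_\sigma(BC)+S_\sigma(B)-S_\sigma(AB)-\Tr\sigma\log\rho_\beta\\
 &=D(\sigma\|\rho_\beta)-I_\sigma(A:C|B).
\end{align*}

On the imaginary axis $|f|\le1$. For $z=1+it$, $X\in\caA_{AB}$ and $Y\in\caA_{BC}$, put $M:=\Tr_A(\sigma_{AB}^zX)$ and $M':=\Tr_C(Y\sigma_{BC}^z)$. Then
\[
 \Tr\bigl(\sigma_{BC}^z\sigma_B^{-z}\sigma_{AB}^zXY\bigr)=\Tr_B\bigl(M'\sigma_B^{-z}M\bigr).
\]
The partial trace is $2$-positive, so $M^*\sigma_B^{-1}M\le\Tr_A(X^*\sigma_{AB}X)$. Hence $\|\sigma_B^{-1/2}M\|_2\le\|X\|$, and likewise $\|M'\sigma_B^{-1/2}\|_2\le\|Y\|$. The trace above is thus at most $\|X\|\|Y\|$ in modulus. It follows that $|f(1+it)|\le\on{e^{it\beta H}}$.

Now apply the Poisson formula of the strip to the subharmonic function $\log|f|$, as in Hirschman's three lines theorem~\cite{Hirschman}. For $0<\theta<1$ this gives
\[
 \log|f(1-\theta)|\le\frac{\sin\pi\theta}2\int_{\mathbb R}\frac{\log\on{e^{it\beta H}}}{\cosh\pi t-\cos\pi\theta}\,dt .
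\]
The numerator is non-negative, so we may replace $\cos\pi\theta$ by $1$. Dividing by $\theta$ and letting $\theta\to0$,
\[
 -f'(1)\le\frac\pi2\int_{\mathbb R}\frac{\log\on{e^{it\beta H}}}{\cosh\pi t-1}\,dt .
\]
Let $t_0:=w/(2eJr_0\beta)$, which is at least $1$ if $K$ is large. By Lemma~\ref{lem:order}, the numerator is at most $K|A|\beta^2t^2e^{-w/2r_0}$ for $|t|\le t_0$, and at most $2J|A|\beta|t|$ for all $t$. The integral is therefore at most $K|A|(\beta^2e^{-w/2r_0}+\beta e^{-t_0})$.
\end{proof}

\begin{remark}
Translation invariance played no role so far. For a ground vector of any finite system with ground energy $E_0$, the theorem reads
\[
 I(A:C)\le\log\Tr e^{-\beta(H-E_0)}+K|A|\beta^2e^{-cw/\beta}.
\]
\end{remark}

\begin{corollary}\label{cor:mean}
Suppose that $\Phi$ freezes into $\omega$ at rate $\kappa_0$, and let $0<\kappa<\kappa_0$. There is a $K$ such that for all $w\ge1$
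\begin{equation}\label{eq:M}
 \limsup_{N\to\infty}\,N^{-\nu}\max I(A:C|B)\le Kw^{-\kappa},
\end{equation}
where the maximum is over all partitions $Q_N=A\sqcup B\sqcup C$ with $d(A,C)\ge w$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:markov} to the restriction of $\omega$ to $Q_N$. The left side of~\eqref{eq:M} is at most $p(\beta)+K\beta^2e^{-cw/\beta}$. For large $w$ take $\beta=cw/((\kappa+2)\log w)$. For bounded $w$ use the trivial bound $2\log q$.
\end{proof}

\section{Mutual information and the area law}\label{sec:area}
In this section and the next we assume the hypotheses of Theorem~\ref{thm:main}. The interaction enters only through~\eqref{eq:M}. To apply this estimate to a single region, we repeat the region periodically and show that the copies are almost independent. This is done by doubling the period again and again. The errors are summable because $\kappa>\nu$.

\subsection{Bounded regions}
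For a set $X$ write $X_R:=X+R\bbZ^\nu$.

\begin{lemma}\label{lem:array}
If $X$ lies in a cube of side $L$ and $R\ge2L$, then
\[
 -R^\nu s(X_R)\le R^\nu s(X_R|X_R^c)\le-S(X)+KR^{\nu-\kappa}.
\]
\end{lemma}
\begin{proof}
The first inequality follows from~\eqref{eq:weak}. Put $u(R):=R^\nu s(X_R|X_R^c)$. The set $X_R$ is the union of $2^\nu$ translates of $X_{2R}$, at mutual distance greater than $R/2$. Let $A$ be one of them and $C$ the union of the others. By~\eqref{eq:M} with $B=X_R^c$,
\[
 s(A|X_R^c)\le s(A|A^c)+KR^{-\kappa}.
\]
Summing over $A$ and using subadditivity gives $u(R)\le u(2R)+KR^{\nu-\kappa}$.

Let $B'$ be the set of sites outside $X$ within distance $R/2$ of it. Every translate of $B'$ by $R\bbZ^\nu$ lies in $X_R^c$. Strong subadditivity therefore gives $u(R)\le S(X|B')$, and~\eqref{eq:pure} yields $\limsup_{R\to\infty}u(R)\le-S(X)$. Now iterate the doubling inequality.
\end{proof}

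\begin{prop}\label{prop:finite}
We have $s(\omega)=0$, and part (i) of Theorem~\ref{thm:main} holds.
\end{prop}
\begin{proof}
Take $X=Q_L$ and $R=2L$. Then $X_R^c$ consists of $2^\nu-1$ translates of $X_R$, so Lemma~\ref{lem:array} gives
\[
 s(\omega)=s(X_R^c)+s(X_R|X_R^c)\le(2L)^{-\nu}\bigl((2^\nu-2)S(Q_L)+K\bigr).
\]
As $L\to\infty$ we obtain $s(\omega)\le(1-2^{1-\nu})s(\omega)$. Hence $s(\omega)=0$.

For (i) we may assume that $w$ is an integer. Let $Y:=\{y:d(y,X)<w\}$, $B:=Y\setminus X$ and $R:=2(L+2w)$. By~\eqref{eq:M},
\[
 s(Y_R)-s(B_R)\le s(X_R|X_R^c)+Kw^{-\kappa}.
\]
Multiply by $R^\nu$, use $R^\nu s(B_R)\le S(B)$, and apply Lemma~\ref{lem:array} to $X$ and to $Y$. This gives $S(X)+S(X|B)\le KR^\nu w^{-\kappa}$. By~\eqref{eq:weak}, the left side dominates $I(X:Z)$ for every $Z$ disjoint from $Y$.
\end{proof}

For $E\subset Q_N$ the entropies of $E$ and $Q_N\setminus E$ differ by at most $S(Q_N)$, which is now $o(N^\nu)$. Hence~\eqref{eq:M} implies
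\begin{equation}\label{eq:Mprime}
 \limsup_{N\to\infty}\,N^{-\nu}\max\{I(A:C):A,C\subset Q_N,\ d(A,C)\ge w\}\le Kw^{-\kappa}.
\end{equation}

\subsection{Slabs}
Write $\bbZ^\nu=\bbZ\times\bbZ^{\nu-1}$, with first unit vector $e_1$, and let $W:=[0,N)^{\nu-1}$. In what follows $o(1)$ refers to $N\to\infty$ with all other lengths fixed. For $E\subset[0,h)\times W$ and $R>h$, consider the stack
\[
 E^{(R)}:=\bigcup_{0\le k<\lfloor N/R\rfloor}(E+kRe_1)\subset Q_N .
\]
The dependence between its layers is measured by
\[
 m(h,R):=\limsup_{N\to\infty}\ \max_{E\subset[0,h)\times W}\frac1{|W|}\Bigl(S(E)-\frac RN\,S(E^{(R)})\Bigr).
\]

\begin{lemma}\label{lem:stack}
If $R\ge3h/2$, then $m(h,R)\le KR^{1-\kappa}$.
\end{lemma}
\begin{proof}
Up to one layer, $E^{(R)}$ is the union of $E^{(2R)}$ and $E^{(2R)}+Re_1$. These two sets are at distance at least $R/3$. By~\eqref{eq:Mprime},
\[
 S(E^{(R)})\ge2S(E^{(2R)})-N^\nu\bigl(KR^{-\kappa}+o(1)\bigr).
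\]
Thus $m(h,R)\le m(h,2R)+KR^{1-\kappa}$. It remains to show that $m(h,R)\to0$ as $R\to\infty$ with $h$ fixed.

Put $g:=R-h$. By the chain rule over the layers, it is enough to bound $I(E:Z)/|W|$ for sets $Z$ at distance at least $g$ from $E$. Let $\ell:=\lceil g^{3/2}\rceil$, which exceeds $h$ for large $R$. Cut $W$ into cubes of side at most $\ell$ by a periodic grid of corridors of width $g$. Let $E_1,E_2,\dots$ be the parts of $E$ above these cubes. For large $N$ there are at most $K|W|\ell^{1-\nu}$ of them, and at most $K|W|hg/\ell$ sites of $E$ lie above the corridors. By the chain rule and Proposition~\ref{prop:finite},
\begin{align*}
 I(E:Z)&\le K|W|\frac{hg}\ell+\sum_iI(E_i:ZE_1\cdots E_{i-1})\\
 &\le K|W|\Bigl(\frac{hg}{\ell}+\ell g^{-\kappa}\Bigr).
\end{align*}
The last bracket tends to zero, since $\kappa>2$.
\end{proof}

Let $a(h):=\lim_N|W|^{-1}S([0,h)\times W)$ be the entropy of a slab per unit area. It is concave in $h$ by strong subadditivity. Being non-negative, it is also non-decreasing.

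\begin{prop}\label{prop:area}
The limit $a(\infty)$ is finite and $a(\infty)-a(h)\le Kh^{1-\kappa}$. Moreover, part (ii) of Theorem~\ref{thm:main} holds.
\end{prop}
\begin{proof}
Take $E=[0,2h)\times W$ and $R=3h$. The complement of $E^{(R)}$ in $Q_N$ consists of $\lfloor N/R\rfloor$ slabs of thickness $h$ and a remainder of $o(N^\nu)$ sites. Its entropy differs from $S(E^{(R)})$ by $o(N^\nu)$. Lemma~\ref{lem:stack} and subadditivity therefore give $a(2h)\le a(h)+Kh^{1-\kappa}$. Iterating proves the first claim.

For $1\le i\le\nu$ let $E_i$ be the set of $x$ with $x_i\in[0,L)+2L\bbZ$. The first claim holds in each coordinate direction, so $s(E_i)\le K/L$. The intersection of the $E_i$ is $(Q_L)_{2L}$, and strong subadditivity gives $s((Q_L)_{2L})\le\sum_is(E_i)$. Hence $S(Q_L)\le KL^{\nu-1}$ by Lemma~\ref{lem:array}.
\end{proof}

We can now bound the mutual information across a hyperplane per unit area, for sets of any shape and depth.

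\begin{prop}\label{prop:interface}
There is a $K$ such that for all integers $h,w\ge1$,
\[
 I(A:C)\le\bigl(Kw^{1-\kappa}+o(1)\bigr)|W|
\]
uniformly over $A\subset[0,h]\times W$ and $C\subset[-h,0]\times W$ with $d(A,C)\ge w$.
\end{prop}
\begin{proof}
We may assume that $h\ge2w$. Add $[w,h]\times W$ to $A$ and $[-h,-w]\times W$ to $C$. This keeps the distance at least $w$ and does not decrease $I(A:C)$. Put $A_2:=[2w,h]\times W$ and $A_1:=A\setminus A_2$. Since $A_1$ contains the slab $T:=[w,2w)\times W$,
\[
 I(A:C)-I(A_1:C)=I(A_2:C|A_1)\le I\bigl(A_2:[-h,w)\times W\,\big|\,T\bigr).
\]
Per unit area, the right side tends to
\[
 a(h-w+1)+a(h+2w)-a(w)-a(2h+1)\le a(\infty)-a(w).
\]
By Proposition~\ref{prop:area} we may thus replace $A$ by $A_1$. In the same way we may replace $C$ by $C_1:=C\cap\{x_1>-2w\}$.

The sets $A_1$ and $C_1$ lie in one slab of thickness $4w$. Translate it to $[0,4w)\times W$ and take $R=8w$. The stacks $A_1^{(R)}$ and $C_1^{(R)}$ are at distance at least $w$. Using the definition of $m$ for $A_1$ and $C_1$, and subadditivity for their union, we get
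\[
 I(A_1:C_1)\le\frac RN\,I\bigl(A_1^{(R)}:C_1^{(R)}\bigr)+\bigl(2m(4w,R)+o(1)\bigr)|W| .
\]
The claim follows from~\eqref{eq:Mprime} and Lemma~\ref{lem:stack}.
\end{proof}

\section{Approximate split property for convex cones}\label{sec:cones}
For $0<\delta\le1$ put
\[
 \Lambda_\pm:=\{x\in\bbZ^\nu:\pm x_1\ge\delta|x|\}.
\]
We first describe the idea. Remove larger and larger neighbourhoods of the origin from the lower region, and add up the resulting losses of mutual information with $\Lambda_+$. The loss at scale $r$ should be about $r^{\nu-1}$ times the bound of Proposition~\ref{prop:interface} with $w\approx r$, which is summable over dyadic scales. But a bound per unit area only controls the loss at a typical place, and the origin is not typical.

We therefore replace $\Lambda_-$ by a half-space with sparse random dents of all sizes. With probability at least $1/2$ this region still contains the relevant part of $\Lambda_-$. The expected loss from enlarging a dent at the origin is then bounded by a derivative of the mutual information per unit area with respect to the density of dents. Choosing the densities at random makes all these derivatives small on average. The device resembles the area theorem of coding theory~\cite{MMU}. Random cuts are also used, for a different purpose, in~\cite{OAI}.

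\begin{theorem}\label{thm:cones}
For each $\delta$ there is a $K$ such that for all integers $r\ge1$,
\[
 I\bigl(\Lambda_+:\Lambda_-\cap\{x_1<-r\}\bigr)\le Kr^{\nu-\kappa}.
\]
\end{theorem}
\begin{proof}
Fix finite sets $X\subset\Lambda_+$ and $Y\subset\Lambda_-\cap\{x_1<-r\}$, and an integer $h\ge1$ with $|x|\le h$ on $X\cup Y$. Fix also an integer $n$, which will tend to infinity. No constant below depends on $X$, $Y$, $h$, $n$ or $r$. We identify $\bbZ^{\nu-1}$ with the hyperplane $x_1=0$ and put
\[
 r_j:=2^jr,\qquad D_j(y):=\{x:|x-y|\le r_j\}.
\]
Note that
\begin{equation}\label{eq:dist}
 d\bigl(\Lambda_+,\ \{x_1\le0\}\setminus D_j(0)\bigr)\ge\delta r_j/2 .
\end{equation}
Indeed, a point $x\in\Lambda_+$ has either $|x|\le r_j/2$ or $x_1\ge\delta r_j/2$.

\emph{Step 1: the random region.} Let $u=(u_0,\dots,u_{n-1})\in(0,1)^n$. For $y\in\bbZ^{\nu-1}$ and $0\le j<n$, let $\xi_{y,j}\in\{0,1\}$ be independent random variables with mean $u_j$. We write $\bbE_u$ for the expectation. Let $\ell_y$ be the least $j$ with $\xi_{y,j}=0$, and $\ell_y:=n$ if there is none. The event $\ell_y\ge j$ depends only on $\xi_{y,0},\dots,\xi_{y,j-1}$ and has probability $u_0\cdots u_{j-1}$. Define
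\[
 Z(\ell):=\bigl([-h,0]\times\bbZ^{\nu-1}\bigr)\setminus\bigcup_yD_{\ell_y}(y),\qquad f(\ell):=I(X:Z(\ell)).
\]
Let $\ell^j$ be the configuration $\ell$ with the value at the origin replaced by $j$, and put
\[
 \Delta_j(u):=\bbE_u\bigl[f(\ell^j)-f(\ell^{j+1})\bigr]\ge0 .
\]

Set $\eta:=(\kappa-\nu)/3$. Let $\bar u_0:=c_0r^{1-\nu}$, with $c_0\in(0,1)$ to be chosen, and $\bar u_j:=2^{1-\nu-\eta}$ for $j\ge1$. We only consider parameters with $2^{-\eta}\bar u_j\le u_j\le\bar u_j$.

The sets $D_0(y)$ do not meet $Y$. If $D_j(y)$ meets $\Lambda_-$, then $|y|\le2r_j/\delta$. The probability that $Y\not\subset Z(\ell^0)$ is therefore at most
\[
 \sum_{j=1}^n(5r_j/\delta)^{\nu-1}\,\bar u_0\cdots\bar u_{j-1}\le c_0(10/\delta)^{\nu-1}\sum_{j\ge0}2^{-\eta j}.
\]
Choose $c_0$ so that this is at most $1/2$. Since $Z(\ell^n)$ avoids $D_n(0)$, we obtain
\begin{equation}\label{eq:telescope}
 \tfrac12I(X:Y)\le\bbE_uf(\ell^0)\le\sum_{j=0}^{n-1}\Delta_j(u)+I\bigl(X:D_n(0)^c\bigr).
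\end{equation}

\emph{Step 2: the loss at one scale.} Fix $j$ and all parameters other than $u_j$. We claim that
\begin{equation}\label{eq:russo}
 u_0\cdots u_{j-1}\int_0^1\Delta_j(u)\,du_j\le Kr_j^{1-\kappa}.
\end{equation}
With $W=[0,N)^{\nu-1}$ as before, place a copy of $X$ at every dent in $W$ of level at least $j$:
\[
 X':=\bigcup_{y\in W,\ \ell_y\ge j}(X+y),\qquad G:=I\bigl(X':Z(\ell)\cap(\bbZ\times W)\bigr).
\]
By~\eqref{eq:dist} the two arguments of $G$ are at distance at least $\delta r_j/2$. They lie on opposite sides of the hyperplane, over a cube of side $N+2h$. Proposition~\ref{prop:interface} gives, for every configuration,
\begin{equation}\label{eq:G}
 0\le G\le\bigl(Kr_j^{1-\kappa}+o(1)\bigr)|W| .
\end{equation}

The function $G$ depends on finitely many of the variables $\xi$. Changing $\xi_{y,j}$ from $0$ to $1$ does not affect $X'$ and can only shrink $Z(\ell)$, so it cannot increase $G$. Differentiating the product measure gives the Margulis--Russo formula
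\[
 -\frac{\partial}{\partial u_j}\bbE_uG=\sum_y\bbE_u\bigl[G|_{\xi_{y,j}=0}-G|_{\xi_{y,j}=1}\bigr],
\]
in which every difference is non-negative.

Consider $y\in W$, on the event $\ell_y\ge j$. Let $Z_1\supset Z_2$ be the sets $Z(\ell)\cap(\bbZ\times W)$ obtained by setting $\ell_y$ to $j$ and to $j+1$. If $\xi_{y,j}=0$ then $\ell_y=j$, and otherwise $\ell_y\ge j+1$. Since $X+y\subset X'$, strong subadditivity gives
\begin{align*}
 G|_{\xi_{y,j}=0}-G|_{\xi_{y,j}=1}&\ge I(X':Z_1\setminus Z_2|Z_2)\\
 &\ge I(X+y:Z_1)-I(X+y:Z_2).
\end{align*}
The last expression depends only on the levels at sites other than $y$. It is therefore independent of the event $\ell_y\ge j$. Put $f_V(\ell):=I\bigl(X:Z(\ell)\cap(\bbZ\times V)\bigr)$. By translation invariance of $\omega$ and of the random field,
\[
 -\frac{\partial}{\partial u_j}\bbE_uG\ge u_0\cdots u_{j-1}\sum_{y\in W}\bbE_u\bigl[f_{W-y}(\ell^j)-f_{W-y}(\ell^{j+1})\bigr].
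\]
Integrate over $u_j\in(0,1)$, use~\eqref{eq:G}, and divide by $|W|$. As $V$ increases to $\bbZ^{\nu-1}$, the functions $f_V$ increase to $f\le2S(X)$. Any given finite set is contained in $W-y$ for all but a fraction $o(1)$ of the sites $y\in W$. Hence~\eqref{eq:russo} follows by dominated convergence as $N\to\infty$.

\emph{Step 3: summing over scales.} Choose the $u_j$ independently and uniformly between $2^{-\eta}\bar u_j$ and $\bar u_j$. For these parameters,
\[
 u_0\cdots u_{j-1}\,\bar u_j\ge c_0\,r_j^{1-\nu}\,2^{-2\eta j}.
\]
The range of $u_j$ has length $(1-2^{-\eta})\bar u_j$. By~\eqref{eq:russo}, the average of $\Delta_j(u)$ is thus at most
\[
 Kr_j^{\nu-\kappa}2^{2\eta j}=Kr^{\nu-\kappa}2^{-\eta j}.
\]
Average~\eqref{eq:telescope} over $u$ and let $n\to\infty$. The last term there tends to zero by Proposition~\ref{prop:finite}. We obtain $I(X:Y)\le Kr^{\nu-\kappa}$, and the theorem follows by taking the supremum over $X$ and $Y$.
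\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
Let $C_1,C_2\subset\mathbb R^\nu$ be the two cones, translated to have their apex at the origin. They are closed, convex and pointed, and $C_1\cap C_2=\{0\}$. Hence some linear functional is strictly positive on $C_1\setminus\{0\}$ and strictly negative on $C_2\setminus\{0\}$. This is an open condition, so we can take the functional to have coprime integer coefficients. It is then the first coordinate in some basis of $\bbZ^\nu$.

A change of lattice basis preserves translation invariance, finite range and the thermodynamic densities. So we may assume that the functional is $x_1$. For small $\delta$, all but finitely many sites of $\Lambda_1$ then lie in $\Lambda_+$, and all but finitely many sites of $\Lambda_2$ lie in $\Lambda_-$. The set $\Lambda_-\cap\{x_1\ge-r\}$ is finite for each $r$. By Theorem~\ref{thm:cones}, the hypothesis of Proposition~\ref{prop:split} holds.
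\end{proof}

In particular, the approximate split property $\caR_{\Lambda}\subset F\subset\caR_{\tilde\Lambda^c}'$ holds for coaxial cones $\Lambda\subset\tilde\Lambda$ whenever the opening angle of $\Lambda$ is less than $\pi$ and that of $\tilde\Lambda$ is greater than $\pi$.

\begin{remark}
The condition $\kappa_0>\nu$ cannot be relaxed to $\kappa_0\ge\nu$, at least for $\nu=1$. Lemma~\ref{lem:array} and Proposition~\ref{prop:finite} hold for chains too. Their proofs give $S(Q_{3L})\le S(Q_L)+KL^{1-\kappa}$, so the entropy is bounded and the half-chains are split by~\cite{Matsui}. The XX chain has thermal entropy linear in $T$, and its half-chain algebras are of Type~III~\cite{KMSW}. We expect Dirac points to play the same role in higher dimensions.
\end{remark}

We end with what the theorem means for the remaining open problem. A translation invariant interaction with a unique ground state, gapped or not, can violate (ii) or (iii) only if its thermal energy fails to be $O(T^{\nu+1+\epsilon})$ for every $\epsilon>0$. A gapped counterexample would thus have the thermodynamics of a gapless system. As for non-convex regions, the obstacle is Step~2 above. It needs a stationary family of apexes, which a hyperplane provides and the boundary of a narrow cone does not.

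\section{States that are split for every cone}\label{sec:strict}
Now let $\nu=2$. We assume neither translation invariance nor an interaction. Recall from~\cite{NO} that an automorphism $\alpha$ is \emph{quasi-factorizable} for an inclusion of cones $\Lambda_1\subset\Lambda\subset\Lambda_2$ if
\[
 \alpha=\Ad(u)\circ\Xi\circ(\alpha_\Lambda\otimes\alpha_{\Lambda^c}).
\]
Here $u\in\caA$ is unitary, and $\Xi$, $\alpha_\Lambda$ and $\alpha_{\Lambda^c}$ are automorphisms of $\caA_{\Lambda_2\setminus\Lambda_1}$, $\caA_\Lambda$ and $\caA_{\Lambda^c}$. We call the inclusion \emph{strict} if the closed arc of directions of each cone lies in the interior of that of the next. The proof below adapts the argument of Powers~\cite{Powers} for the homogeneity of the pure state space.

\begin{theorem}\label{thm:strict}
Let $\omega$ be a pure state on $\caA_{\bbZ^2}$ such that $\caR_\Lambda$ is of Type~I for every cone $\Lambda$. Then there is an automorphism $\alpha$, quasi-factorizable for every strict inclusion of cones, such that $\omega\circ\alpha$ is a product of pure single site states.
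\end{theorem}
\begin{proof}
For $k\ge2$ let $\caP_k$ be nested partitions of the plane into $2^k$ cones of equal angle with a common apex. Choose them so that no lattice point lies on a boundary ray. Let $B(r)$ be the set of sites within distance $r$ of the apex, so $B(0)$ is empty.

Call a pure state on $\caA_E$ \emph{admissible} if it extends to a normal state of $\caR_E$. By hypothesis, $\pi$ is a tensor product of irreducible representations over $\caP_k$, for each $k$. Hence each cone of $\caP_k$ with finitely many sites removed has admissible states, and they are the vector states of one irreducible representation. Pure states on finite sets are admissible, and so are finite tensor products of all these states on disjoint sets.

\emph{Step 1.} We construct radii $0=R_1<r_2<R_2<r_3<\cdots$ and admissible states
\[
 \varphi_k=\bigotimes_{2\le i\le k}\ \bigotimes_{E\in\caP_i}\chi_E\ \otimes\bigotimes_{E\in\caP_{k+1}}\psi_E .
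\]
For $E\in\caP_i$, the state $\psi_E$ lives on $E\setminus B(R_{i-1})$, and $\chi_E$ lives on the finite block $E\cap B(R_i)\setminus B(R_{i-1})$. Start with $r_2=1$ and any admissible $\psi_E$ for $E\in\caP_2$.

Suppose that $\varphi_{k-1}$ and $r_k$ are given, and let $E\in\caP_k$. If $R_k$ is large enough, the restriction of $\psi_E$ to $E\cap B(r_k)\setminus B(R_{k-1})$ has a purification $\chi_E$ on $E\cap B(R_k)\setminus B(R_{k-1})$. Choose admissible states $\psi_{E'},\psi_{E''}$ for the two halves $E',E''\in\caP_{k+1}$ of $E$. Then $\psi_E$ and $\chi_E\otimes\psi_{E'}\otimes\psi_{E''}$ are vector states of the same irreducible representation, and they agree inside $B(r_k)$.

By uniqueness of purifications, these two states are related by a unitary in the weak closure of $\caA_{E\setminus B(r_k)}$. By Kaplansky's theorem it is a strong limit of finitely supported unitaries of $\caA_{E\setminus B(r_k)}$. So there are $r_{k+1}>R_k$ and unitaries $v_E$, supported in $E\cap B(r_{k+1})\setminus B(r_k)$, such that $v_k:=\bigotimes_{E\in\caP_k}v_E$ satisfies
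\[
 \|\varphi_k-\varphi_{k-1}\circ\Ad(v_k)\|\le2^{-k}.
\]

\emph{Step 2.} The $v_E$ have disjoint supports, so $\gamma:=\bigotimes_E\Ad(v_E)$ is an automorphism. The states $\varphi_k$ converge weak$^*$ to the pure state $\varphi_\infty:=\bigotimes_E\chi_E$, and $\|\varphi_\infty-\varphi_1\circ\gamma\|\le1/2$. Pure states at distance less than $2$ are equivalent, and $\varphi_1$ is equivalent to $\omega$. By Kadison transitivity there is a unitary $u\in\caA$ with $\omega\circ\Ad(u)\circ\gamma=\varphi_\infty$.

On each block, a unitary maps $\chi_E$ to a product of single site states. Let $\theta$ be the tensor product of the corresponding inner automorphisms, and put $\alpha:=\Ad(u)\circ\gamma\circ\theta$. Then $\omega\circ\alpha$ is a product of pure single site states.

\emph{Step 3.} Let $\Lambda_1\subset\Lambda\subset\Lambda_2$ be strict. Write $\gamma=\gamma_\partial\gamma_0$ and $\theta=\theta_\partial\theta_0$, where the subscript $\partial$ collects the unitaries whose supporting block meets both $\Lambda$ and $\Lambda^c$. Then
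\[
 \gamma\theta=\gamma_\partial\circ(\gamma_0\theta_\partial\gamma_0^{-1})\circ(\gamma_0\theta_0),
\]
and the last factor has the form $\alpha_\Lambda\otimes\alpha_{\Lambda^c}$. Each of the first two factors is a product of conjugations by commuting local unitaries. For $k\ge3$, a unitary coming from $\caP_k$ is supported in a set $E\setminus B(r_{k-1})$, with $E\in\caP_{k-1}$, that meets both $\Lambda$ and $\Lambda^c$. As $k\to\infty$ the angle of $E$ tends to zero and $r_{k-1}$ tends to infinity. By strictness, such a set lies in $\Lambda_2\setminus\Lambda_1$ for all large $k$.

Only finitely many unitaries remain. They give inner automorphisms, which can be moved to the left and absorbed in $\Ad(u)$. Hence $\alpha$ is quasi-factorizable.
\end{proof}

\end{document}
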